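\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathrm{R}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Reeb}{\mathrm{Reeb}}
\newcommand{\Cc}{\mathrm{Cc}}
\newcommand{\eps}{\varepsilon}

\title[On the Betti numbers of Reeb spaces]{On the Betti numbers of Reeb spaces of semi-algebraic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Basu, Cox and Percival that the Betti numbers of the Reeb space of a semi-algebraic map are singly exponentially bounded. The proof uses one determinant, elementary Morse theory and the Mayer--Vietoris sequence. It also improves the bound. If $f:S\to\R^m$ is a polynomial map on a bounded set $S\subset\R^n$ defined by non-strict inequalities on $s$ polynomials, where $\R$ is real closed and all degrees are at most $d$, then the Betti numbers of the Reeb space of $f$ sum to at most $(10sd)^{20nm}$. An example shows that the exponent is optimal up to a constant factor.
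\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{Reeb space} $\Reeb(f)$ of a continuous map $f:X\to Y$ is obtained from $X$ by collapsing each connected component of each fiber of $f$ to a point. For real-valued functions this is the graph introduced by Reeb \cite{Reeb}. For maps of compact metric spaces it is the middle space of the classical monotone-light factorization \cite{Whyburn}. In applied topology, Reeb spaces and their discrete approximations serve as summaries of multivariate data \cite{EHP,SMC}.

The topological complexity of Reeb spaces was studied by Basu, Cox and Percival \cite{BCP}. They showed that the Reeb space of a semi-algebraic map on a closed and bounded set is again semi-algebraic, and that its Betti numbers are not controlled by those of the domain. Their main theorem \cite[Theorem 3]{BCP} concerns a polynomial map $f:S\to\R^m$ on a bounded set $S\subset\R^n$ defined by non-strict inequalities on $s$ polynomials, all degrees being at most $d$. It states that the sum of the Betti numbers satisfies
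\begin{equation}\label{eqn:BCP}
b(\Reeb(f))\le (sd)^{(n+m)^{O(1)}}.
\end{equation}

Their proof, the only one we know of, first partitions $\R^m$ so that the components of the fibers do not change over each piece. This step builds on \cite{BV} and uses three families of infinitesimals, effective quantifier elimination, an algorithm for covering by contractible sets, and a homotopy theorem for semi-algebraic fibrations. (Over $\bR$, they note that the sheaf-theoretic results of \cite{Basu} could be used instead. Related partitions for multi-parameter persistence are constructed in \cite{BB}.) They then describe the components by formulas, using a singly exponential algorithm from \cite{BPRbook}. Finally, they apply the descent spectral sequence of \cite{GVZ} and the bounds of \cite{GV}.

In this paper we prove \eqref{eqn:BCP} with none of these tools, and with the exponent $O(nm)$ (Theorem~\ref{thm:main} below). The main point is that the components of the fibers never have to be described. We write down one polynomial $\Delta(Y,U)$ and show that $\Reeb(f)\to\bR^m$ is a finite covering over each set on which the degree of $\Delta(y,U)$ in $U$ is constant. The Betti numbers of a finite covering can then be bounded by lifting a Morse function from the base, whatever the monodromy may be.

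\begin{remark}
Several ingredients come from earlier work. The determinant in Lemma~\ref{lem:critical}, together with the deformation and the use of Euler's identity there, follows Jeronimo and Perrucci \cite{JP}; see also \cite[Chapter 12]{BPRbook}. Partitioning the target by the coefficients of polynomials in a small parameter is an idea used in the appendix of \cite{BCP}. The comparison of nested sublevel sets in Proposition~\ref{prop:strata} is the interleaving argument familiar from persistent homology \cite{CEH}. Proposition~\ref{prop:cover} adapts Milnor's method \cite{Milnor} to coverings. Theorem~\ref{thm:realization} is the semi-algebraic case of \cite[Theorem 1]{BCP}; we reprove it so that nothing here depends on \cite{BCP}.
\end{remark}

Section~\ref{sec:basic} lists the standard results that we use. In Section~\ref{sec:Reeb} we realize the Reeb space semi-algebraically and reduce to the field of real numbers. Section~\ref{sec:example} contains the lower bound, and Section~\ref{sec:bounds} the upper bound. We close with some comments in Section~\ref{sec:conclusion}.

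\section{Basic definitions}\label{sec:basic}

Throughout, $\R$ is a real closed field and $n,m,s,d$ are positive integers. Semi-algebraic maps are assumed continuous. Over $\R$, ``connected'' means semi-algebraically connected, which over $\bR$ is the usual notion. We write $\Cc(X)$ for the set of connected components of $X$.

\begin{definition}
Let $\mathcal P\subset\R[X_1,\dots,X_n]$ be finite. A subset of $\R^n$ is \emph{$\mathcal P$-closed} if it is obtained by finite unions and intersections from the sets $\{P\ge0\}$ and $\{P\le0\}$, $P\in\mathcal P$. It has \emph{format $(s,d)$} if it is $\mathcal P$-closed for a family $\mathcal P$ of at most $s$ polynomials of degree at most $d$.
\end{definition}

\begin{notation}
We write $b_i(X)$ for the rational Betti numbers of $X$ and $b(X)$ for their sum. For a closed and bounded semi-algebraic set over $\R$, they are those of any semi-algebraic triangulation.
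\end{notation}

\subsection{Semi-algebraic sets}
The first statement follows from Hardt's triviality theorem \cite[\S9.3]{BCR}, applied over the real algebraic numbers, since trivializations and connected components are preserved by extension to a larger real closed field \cite[Chapter 5]{BPRbook}.

\begin{proposition}\label{prop:Hardt}
For each first-order formula $\Phi(T,X)$ in the language of ordered fields there is a formula $\Phi'(T,X,X')$ with the following property. Over every real closed field, $\Phi'(t,x,x')$ holds if and only if $x$ and $x'$ lie in the same connected component of the set defined by $\Phi(t,\cdot)$.
\end{proposition}

\begin{proposition}[{\cite{Brumfiel}, \cite[Chapter 10]{Dries}}]\label{prop:quotient}
Let $X$ be a closed and bounded semi-algebraic set and $E\subset X\times X$ a closed semi-algebraic equivalence relation. Then the classes of $E$ are the fibers of a semi-algebraic surjection from $X$ onto a closed and bounded semi-algebraic set.
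\end{proposition}

\begin{proposition}[\cite{BPR}]\label{prop:signs}
A family of at most $s$ polynomials of degree at most $d$ takes at most
$\sum_{j=0}^n\binom sj4^jd(2d-1)^{n-1}\le(10sd)^n$
distinct sign vectors on $\bR^n$.
\end{proposition}

The next three facts follow from the triangulability of semi-algebraic sets and functions \cite[Theorems 4.4 and 4.5]{Coste}, together with \cite[Appendix]{Hatcher} for (a) and the Mayer--Vietoris sequence for (c).

\begin{proposition}\label{prop:triangulation}
Let $X,X'\subset\bR^n$ be compact semi-algebraic sets.
\begin{enumerate}[(a)]
\item $X$ is a retract of an open neighborhood in $\bR^n$.
\item If $q:X\to[0,\infty)$ is semi-algebraic, then $\{q=0\}$ is a deformation retract of $\{q\le\eta\}$ for all small $\eta>0$.
\item $b(X\cup X')\le b(X)+b(X')+b(X\cap X')$.
\end{enumerate}
\end{proposition}

\subsection{Morse theory}
We need only the two basic facts of the theory. See \cite[\S\S3, 5]{MilnorBook}, and \cite{Palais} for functions of class $C^3$.

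\begin{proposition}\label{prop:Morse}
Let $\Omega$ be a smooth manifold and $G:\Omega\to(-\infty,c)$, $c\le\infty$, a $C^3$ function such that $\{G\le t\}$ is compact for every $t<c$.
\begin{enumerate}[(a)]
\item If $t\le t'<c$ and $[t,t']$ contains no critical value, then $\{G\le t\}$ is a deformation retract of $\{G\le t'\}$.
\item If all critical points are non-degenerate, then $b(\Omega)$ is at most their number.
\end{enumerate}
\end{proposition}

\section{The Reeb space of a semi-algebraic map $f:S\to\R^m$}\label{sec:Reeb}

Let $S\subset\R^n$ be closed, bounded and semi-algebraic, and let $f:S\to\R^m$ be semi-algebraic. Put $S_y=\{x\in S\mid f(x)=y\}$. Write $x\sim x'$ if $x$ and $x'$ lie in the same connected component of some $S_y$, so that $\Reeb(f)=S/{\sim}$.

\begin{theorem}\label{thm:realization}
The classes of $\sim$ are the fibers of a semi-algebraic surjection $\phi:S\to Z$ onto a closed and bounded semi-algebraic set.
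\end{theorem}

\begin{proof}
The relation $\sim$ is semi-algebraic by Proposition~\ref{prop:Hardt}, so by Proposition~\ref{prop:quotient} it suffices to show that it is closed. Let $x\not\sim x'$. If $f(x)\ne f(x')$, the same holds for all nearby pairs. Otherwise $x,x'\in S_y$ for some $y$. Choose disjoint open semi-algebraic sets $O\ni x$ and $O'\ni x'$ covering $S_y$. The set $f(S\setminus(O\cup O'))$ is closed and misses $y$. Hence every fiber over a point near $y$ lies in $O\cup O'$, and none of its components meets both $O$ and $O'$. So no pair near $(x,x')$ is equivalent.
\end{proof}

Since $\phi$ takes closed semi-algebraic sets to closed sets, it is a quotient map, and $Z$ is unique up to semi-algebraic homeomorphism. We identify $\Reeb(f)$ with $Z$. Then $f=g\circ\phi$ for a semi-algebraic map $g:Z\to\R^m$, and $g^{-1}(y)$ is identified with $\Cc(S_y)$.

\begin{lemma}\label{lem:transfer}
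Suppose that $S$ has format $(s,d)$ and $f$ is polynomial of degree at most $d$. Then there are a compact set $S'\subset\bR^n$ of format $(s,d)$ and a polynomial map $f':S'\to\bR^m$ of degree at most $d$ with $b(\Reeb(f'))=b(\Reeb(f))$.
\end{lemma}

\begin{proof}
After triangulating, we may assume that $Z=|\Lambda|$ for a finite simplicial complex $\Lambda$ with rational vertices. Replace all coefficients in the descriptions of $S$, $f$ and the graph of $\phi$ by variables $T$. Consider the statement: ``for some value of $T$, the set $S$ is bounded, and $\phi$ is a continuous surjection $S\to|\Lambda|$ whose fibers are the connected components of the fibers of $f$.'' By Proposition~\ref{prop:Hardt}, it is expressed over all real closed fields by a single first-order sentence. It is true over $\R$, and hence over $\bR$ by the Tarski--Seidenberg principle.
\end{proof}

\section{The Betti numbers of the Reeb space can be exponential in $nm$}\label{sec:example}

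The Betti numbers of $S$ itself are bounded by $(2sd)^{O(n)}$. The following example, which is not needed for the upper bound, shows that for $\Reeb(f)$ the product $nm$ must appear in the exponent.

\begin{example}\label{eg:lower}
Let $k\ge1$, $d\ge2$, $n=k+m+1$ and $L=d^k-1$. The linear form $\lambda(w)=\sum_{i=1}^kd^{i-1}w_i$ maps $\{0,\dots,d-1\}^k$ onto $\{0,\dots,L\}$. Let $S$ be the set of points
\[
(w,y,t)\in[0,d-1]^k\times[0,L]^m\times[0,1]
\]
such that either $t\in\{0,1\}$, or $w\in\mathbb Z^k$ and $y_j=\lambda(w)$ for some $j$. Let $f(w,y,t)=y$. The set $S$ has format $(s,d)$ with $s=2n-1$: use one quadratic polynomial for each coordinate, the $k$ polynomials $\prod_{a=0}^{d-1}(w_i-a)$, and the $m$ polynomials $y_j-\lambda(w)$.

For $y\in[0,L]^m$, the fiber $S_y$ consists of two boxes, which are joined by segments exactly when some $y_j$ is an integer. So $\Reeb(f)$ consists of two copies of $[0,L]^m$ glued along the boundaries of all $L^m$ unit cubes. Each unit cube contributes an $m$-sphere, and these cycles are independent. Thus $b_m(\Reeb(f))\ge L^m\ge d^{(k-1)m}$. If $d\ge n\ge2m+4$, then $k-1\ge n/2$ and $10sd\le d^4$, so
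\[
b(\Reeb(f))\ge(10sd)^{nm/8}.
\]
\end{example}

\section{Quantitative bounds}\label{sec:bounds}

We now state the main result.

\begin{theorem}\label{thm:main}
Let $\R$ be a real closed field, $S\subset\R^n$ a bounded set of format $(s,d)$, and $f=(f_1,\dots,f_m):S\to\R^m$ a polynomial map with $\deg f_i\le d$ for all $i$. Then
\[
b(\Reeb(f))\le(10sd)^{20nm}.
\]
\end{theorem}

This contains \eqref{eqn:BCP}. Indeed, if $sd\ge2$ the bound is at most $(sd)^{100nm}$, and if $sd=1$ then $S$ is empty or a point.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
By Lemma~\ref{lem:transfer} we may take $\R=\bR$, and we do so from now on. We write each fiber $S_y$ as the zero set of a function $h_y\ge0$. The reciprocals of the positive critical values of $h_y$ are roots of a polynomial $\Delta(y,U)$. Where the degree of this polynomial is constant, its roots are locally bounded, so no positive critical value can tend to $0$. This makes $g$ a covering there (Proposition~\ref{prop:strata}). We bound the Betti numbers of coverings in Proposition~\ref{prop:cover}, and add up the pieces by Mayer--Vietoris.

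\begin{notation}
Given $n,s,d$, we put $D=10sd$ and $\rho(X)=X_1^D+\dots+X_n^D$. Note that $D$ is even.
\end{notation}

\subsection{Defining functions and their critical points}

\begin{lemma}\label{lem:F}
A set $A\subset\bR^n$ of format $(s,d)$ is the zero set of a semi-algebraic $C^3$ function $F:\bR^n\to[0,\infty)$ with the following property. There is a set $\mathcal F$ of at most $D^n$ polynomials of degree less than $D$ such that, at each point, $F$ has the same value and gradient as some member of $\mathcal F$.
\end{lemma}

\begin{proof}
Let $A$ be $\mathcal P$-closed, with $\mathcal P$ as in the definition of format. In conjunctive normal form, $A=\bigcap_j\bigcup_{P\in\mathcal P_j}\{P\le0\}$ with $\mathcal P_j\subset\mathcal P\cup(-\mathcal P)$. Put
\[
F=\sum_j\prod_{P\in\mathcal P_j}\max(P,0)^4 .
\]
At a point $x$, the function $\max(P,0)^4$ has the same value and gradient as $P^4$ if $P(x)>0$, and as $0$ otherwise. Making these substitutions in $F$ gives a polynomial of degree at most $8sd$ that depends only on the sign vector of $\mathcal P$ at $x$. Now apply Proposition~\ref{prop:signs}.
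\end{proof}

\begin{lemma}\label{lem:critical}
Let $H\in\bR[X_1,\dots,X_n,Y_1,\dots,Y_m]$ have degree less than $D$. For $y\in\bR^m$ and $u\in\bR$, let $G_{y,u}=\rho+uH(\cdot,y)$.
\begin{enumerate}[(a)]
\item Each $G_{y,u}$ has at most $D^n$ critical points.
\item There is $\Delta_H\in\bR[Y,U]$ of degree at most $(n+1)D^{n+1}$ such that $\Delta_H(Y,0)=1$, and $\Delta_H(y,u)=0$ whenever $1$ is a critical value of $G_{y,u}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of $(x,y,u)$ such that $x$ is a critical point of $G_{y,u}$. Writing $\partial_i=\partial/\partial X_i$, we have on $\Sigma$
\begin{equation}\label{eqn:rewrite}
X_i^{D-1}=-\tfrac UD\,\partial_iH,\qquad 1\le i\le n.
\end{equation}
Substituting the right side for the left in a monomial lowers the degree in $X$ and does not raise the total degree. Hence every $Q\in\bR[X,Y,U]$ agrees on $\Sigma$ with a combination of the monomials $X^\alpha$, $\alpha\in\{0,\dots,D-2\}^n$, whose coefficients lie in $\bR[Y,U]$ and have degree at most $\deg Q$.

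Every function on a finite set is the restriction of a polynomial. So these $(D-1)^n$ monomials span the functions on any finite set of critical points of $G_{y,u}$. This proves (a).

Let $H^*=H-\frac1D\sum_iX_i\partial_iH$. By \eqref{eqn:rewrite}, $\rho+UH=UH^*$ on $\Sigma$. Choose a square matrix $M=(M_{\alpha\beta})$ over $\bR[Y,U]$, with entries of degree less than $(n+1)D$, such that $H^*X^\alpha=\sum_\beta M_{\alpha\beta}X^\beta$ on $\Sigma$. Put
\[
\Delta_H=\det(I-UM).
\]
This has the required degree, and $\Delta_H(Y,0)=1$. If $x$ is a critical point with $G_{y,u}(x)=1$, then the vector $v=(x^\alpha)_\alpha$ satisfies $uM(y,u)v=uH^*(x,y)v=v$. Since $v$ has the entry $x^0=1$, we get $\Delta_H(y,u)=0$.
\end{proof}

\subsection{Connected components of the fibers}
We allow the number of sheets of a covering to vary between components of the base, and to be zero.

\begin{proposition}\label{prop:strata}
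Let $S$ and $f$ be as in Theorem~\ref{thm:main}, with $\R=\bR$. There is $\Delta\in\bR[Y,U]$ of degree at most $D^{4n}$, with $\Delta(Y,0)=1$, such that $g:Z\to\bR^m$ is a covering over each of the sets
\[
W_j=\{y\in\bR^m\mid\deg_U\Delta(y,U)=j\}.
\]
\end{proposition}

\begin{proof}
After rescaling $X$, we may assume that $S\subset B=\{\rho<1\}$. Take $F$ and $\mathcal F$ for $S$ from Lemma~\ref{lem:F}. For $y\in\bR^m$, $x\in B$ and $t\ge0$, put
\[
h_y(x)=\frac{F(x)+\|f(x)-y\|^2}{1-\rho(x)},\qquad K(y,t)=\{x\in B\mid h_y(x)\le t\}.
\]
Then $K(y,0)=S_y$. For $t>0$, the compact set $B_t=\{\rho+F/t\le1\}$ lies in $B$, because $F>0$ outside $B$. Each $K(y,t)$ is a closed subset of $B_t$, hence compact. Define
\[
\Delta=\prod_{Q\in\mathcal F}\Delta_{Q+\|f-Y\|^2}.
\]
By Lemma~\ref{lem:critical}, $\Delta(Y,0)=1$ and $\deg\Delta\le(n+1)D^{2n+1}\le D^{4n}$.

\smallskip
\emph{Step 1: if $t>0$ is a critical value of $h_y$, then $\Delta(y,1/t)=0$.}
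Let $x$ be a critical point with $h_y(x)=t$. The identity
\[
\rho+\tfrac1t\bigl(F+\|f-y\|^2\bigr)=1+\tfrac1t(1-\rho)(h_y-t)
\]
shows that its left side has value $1$ and gradient $0$ at $x$. This remains true when $F$ is replaced by a suitable $Q\in\mathcal F$, so Lemma~\ref{lem:critical}(b) applies.

\smallskip
\emph{Step 2: thickening a fiber.}
Fix $y_0\in W_j$. As $W_j$ is locally closed, $y_0$ has a compact neighborhood $V$ in $W_j$. On $V$, the coefficients of $\Delta(y,U)$ are bounded and the leading one is bounded away from $0$, so the roots are uniformly bounded. By Step 1, there is $\eps>0$ such that no $h_y$ with $y\in V$ has a critical value in $(0,\eps]$.

Let $y\in V$ and $C\in\Cc(K(y,\eps))$. By Proposition~\ref{prop:Morse}(a), the compact set $C\cap K(y,t)$ is non-empty and connected for $0<t\le\eps$. The same holds for $t=0$, since a decreasing intersection of non-empty compact connected sets is non-empty and connected. Therefore
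\begin{equation}\label{eqn:bijection}
\Cc(K(y,t))\to\Cc(K(y,t'))\text{ is bijective for }y\in V\text{ and }0\le t\le t'\le\eps.
\end{equation}

\smallskip
\emph{Step 3: comparing nearby fibers.}
Shrink $V$ so that $|h_y-h_{y_0}|\le\eps/3$ on the compact set $B_\eps$ for all $y\in V$. Then
\[
S_y=K(y,0)\subset K(y_0,\eps/3)\subset K(y,2\eps/3)\subset K(y_0,\eps)=:K.
\]
By \eqref{eqn:bijection}, any two consecutive inclusions compose to a bijection on components. So the middle inclusion is both surjective and injective on components, and hence all three are bijective. Thus $\Cc(S_y)\to\Cc(K)$ is a bijection for every $y\in V$.

The set $\Cc(K)$ is finite, as $K$ is semi-algebraic. It follows that
\[
S\cap f^{-1}(V)\to V\times\Cc(K),\qquad x\mapsto\bigl(f(x),\text{ the component of $x$ in $K$}\bigr)
\]
is a continuous surjection whose fibers are the classes of $\sim$. It induces a continuous bijection $g^{-1}(V)\to V\times\Cc(K)$ over $V$. Both spaces are compact and Hausdorff, so this is a homeomorphism.
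\end{proof}

\subsection{Bounding the topology of a finite covering}

\begin{proposition}\label{prop:cover}
Let $A\subset\bR^n$ be a compact set of format $(s,d)$, and let $\tilde A\to A$ be a covering with at most $N$ points in each fiber. Then $b(\tilde A)\le N(10sd)^{2n}$.
\end{proposition}

\begin{proof}
Rescale so that $\rho<1$ on $A$, and take $F$ and $\mathcal F$ for $A$ from Lemma~\ref{lem:F}. By Proposition~\ref{prop:triangulation}(a), $A$ is a retract of an open set $O$. As $u\to\infty$, the compact sets $\{\rho+uF\le2\}$ decrease to $A$. Fix $u>0$ such that $\{\rho+uF\le2\}\subset O$.

By Sard's theorem applied to $\nabla(\rho+uF)$, there are arbitrarily small linear forms $\ell$ for which all critical points of
\[
G=\rho+uF+\ell
\]
are non-degenerate. Take $\ell$ so small that $G<1$ on $A$ and $|\ell|\le(1+\rho)/3$ on $\bR^n$; this is possible because $|X_i|\le1+\rho$. Then $G\le1$ implies $\rho+uF\le2$. So $G$ has compact sublevel sets on the open set $\Omega=\{G<1\}$, and $A\subset\Omega\subset O$. Every critical point of $G$ is a critical point of $\rho+uQ+\ell$ for some $Q\in\mathcal F$. By Lemma~\ref{lem:critical}(a), there are at most $D^{2n}$ of them.

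Pull $\tilde A$ back along the retraction $\Omega\to A$. This gives a covering $\tilde\Omega\to\Omega$ with at most $N$ points in each fiber, and $\tilde A$ is a retract of $\tilde\Omega$. The lift of $G$ to the manifold $\tilde\Omega$ has compact sublevel sets below $1$ and at most $ND^{2n}$ critical points, all non-degenerate. By Proposition~\ref{prop:Morse}(b), $b(\tilde A)\le b(\tilde\Omega)\le ND^{2n}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each fiber $S_y=S\cap\{\|f-y\|^2\le0\}$ has format $(s+1,2d)$. By Proposition~\ref{prop:cover} for the identity covering, the fibers of $g$ have at most $N=(4D)^{2n}$ points.

Let $\delta=D^{4n}$, and write the polynomial of Proposition~\ref{prop:strata} as $\Delta=\sum_{j=0}^\delta a_j(Y)U^j$. For $-1\le j\le\delta$ put
\[
V_j=\Bigl\{y\in\bR^m\Bigm|\sum_{i>j}a_i(y)^2\le0\Bigr\},\qquad Z_j=g^{-1}(V_j).
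\]
Then $Z_\delta=Z$, and $Z_{-1}=\emptyset$ because $a_0=1$.

Fix $j\ge0$. The function $q=(a_j\circ g)^2$ on $Z_j$ has zero set $Z_{j-1}$. By Proposition~\ref{prop:triangulation}(b) and (c), for small $\eta>0$,
\begin{equation}\label{eqn:MV}
b(Z_j)\le b(Z_{j-1})+b(\{q\ge\eta\})+b(\{q=\eta\}).
\end{equation}
Choose $r$ such that $\|f\|\le r$ on $S$. The last two sets in \eqref{eqn:MV} are the preimages under $g$ of
\[
V_j\cap\{\|Y\|^2\le r^2,\ a_j^2\ge\eta\}\qquad\text{and}\qquad V_j\cap\{\|Y\|^2\le r^2,\ a_j^2=\eta\}.
\]
These are compact subsets of $\bR^m$ of format $(3,2\delta)$. They lie in $W_j$, so $g$ is a covering over them by Proposition~\ref{prop:strata}. By Proposition~\ref{prop:cover}, each of the last two terms of \eqref{eqn:MV} is at most $N(60\delta)^{2m}$. Summing over $j$ gives
\[
b(Z)\le2(\delta+1)N(60\delta)^{2m}.
\]
Since $D\ge10$, we have $2(\delta+1)N\le4\cdot16^nD^{6n}\le D^{8n}$ and $60\delta\le D^{6n}$. Hence $b(Z)\le D^{8n+12nm}\le D^{20nm}$.
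\end{proof}

\begin{remark}
The proof works for homology with coefficients in any field. The theorem also applies to a semi-algebraic map whose graph is a bounded subset of $\R^{n+m}$ of format $(s,d)$. Applying it to the projection from the graph to $\R^m$ gives the bound $(10sd)^{20(n+m)m}$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have bounded the Betti numbers of the Reeb space of a polynomial map by $(10sd)^{20nm}$, and Example~\ref{eg:lower} shows that, as a bound valid for all $s,d,n,m$, only the constants can be improved. We have not tried to optimize them. The proof does not determine the monodromy of the coverings or the way they are attached to one another. It therefore does not settle the question raised in \cite{BCP} of computing a semi-algebraic description of the Reeb space in singly exponential time.

\begin{thebibliography}{99}

\bibitem{BB}
A.~Banerjee and S.~Basu.
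\newblock Complexity and speed of semi-algebraic multi-persistence.
\newblock arXiv:2407.13586.

\bibitem{Basu}
S.~Basu.
\newblock A complexity theory of constructible functions and sheaves.
\newblock {\em Found. Comput. Math.}, 15(1):199--279, 2015.

\bibitem{BCP}
S.~Basu, N.~Cox, and S.~Percival.
\newblock On the Reeb spaces of definable maps.
\newblock {\em Discrete Comput. Geom.}, 68(2):372--405, 2022.
\newblock Our references are to arXiv:1804.00605.

\bibitem{BPR}
S.~Basu, R.~Pollack, and M.-F. Roy.
\newblock On the Betti numbers of sign conditions.
\newblock {\em Proc. Amer. Math. Soc.}, 133(4):965--974, 2005.

\bibitem{BPRbook}
S.~Basu, R.~Pollack, and M.-F. Roy.
\newblock {\em Algorithms in real algebraic geometry}.
\newblock Springer, second edition, 2006.

\bibitem{BV}
S.~Basu and N.~Vorobjov.
\newblock On the number of homotopy types of fibres of a definable map.
\newblock {\em J. Lond. Math. Soc. (2)}, 76(3):757--776, 2007.

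\bibitem{BCR}
J.~Bochnak, M.~Coste, and M.-F. Roy.
\newblock {\em Real algebraic geometry}.
\newblock Springer, 1998.

\bibitem{Brumfiel}
G.~W. Brumfiel.
\newblock Quotient spaces for semialgebraic equivalence relations.
\newblock {\em Math. Z.}, 195:69--78, 1987.

\bibitem{CEH}
D.~Cohen-Steiner, H.~Edelsbrunner, and J.~Harer.
\newblock Stability of persistence diagrams.
\newblock {\em Discrete Comput. Geom.}, 37(1):103--120, 2007.

\bibitem{Coste}
M.~Coste.
\newblock {\em An introduction to o-minimal geometry}.
\newblock Istituti Editoriali e Poligrafici Internazionali, Pisa, 2000.

\bibitem{Dries}
L.~van~den Dries.
\newblock {\em Tame topology and o-minimal structures}.
\newblock Cambridge University Press, 1998.

\bibitem{EHP}
H.~Edelsbrunner, J.~Harer, and A.~K. Patel.
\newblock Reeb spaces of piecewise linear mappings.
\newblock In {\em Proc. 24th Symposium on Computational Geometry}, pages 242--250. ACM, 2008.

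\bibitem{GV}
A.~Gabrielov and N.~Vorobjov.
\newblock Approximation of definable sets by compact families, and upper bounds on homotopy and homology.
\newblock {\em J. Lond. Math. Soc. (2)}, 80(1):35--54, 2009.

\bibitem{GVZ}
A.~Gabrielov, N.~Vorobjov, and T.~Zell.
\newblock Betti numbers of semialgebraic and sub-Pfaffian sets.
\newblock {\em J. London Math. Soc. (2)}, 69(1):27--43, 2004.

\bibitem{Hatcher}
A.~Hatcher.
\newblock {\em Algebraic topology}.
\newblock Cambridge University Press, 2002.

\bibitem{JP}
G.~Jeronimo and D.~Perrucci.
\newblock On the minimum of a positive polynomial over the standard simplex.
\newblock {\em J. Symbolic Comput.}, 45(4):434--442, 2010.
\newblock arXiv:0906.4377.

\bibitem{MilnorBook}
J.~Milnor.
\newblock {\em Morse theory}.
\newblock Princeton University Press, 1963.

\bibitem{Milnor}
J.~Milnor.
\newblock On the Betti numbers of real varieties.
\newblock {\em Proc. Amer. Math. Soc.}, 15:275--280, 1964.

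\bibitem{Palais}
R.~S. Palais.
\newblock Morse theory on Hilbert manifolds.
\newblock {\em Topology}, 2:299--340, 1963.

\bibitem{Reeb}
G.~Reeb.
\newblock Sur les points singuliers d'une forme de Pfaff compl\`etement int\'egrable ou d'une fonction num\'erique.
\newblock {\em C. R. Acad. Sci. Paris}, 222:847--849, 1946.

\bibitem{SMC}
G.~Singh, F.~M\'emoli, and G.~Carlsson.
\newblock Topological methods for the analysis of high dimensional data sets and 3D object recognition.
\newblock In {\em Eurographics Symposium on Point-Based Graphics}, 2007.

\bibitem{Whyburn}
G.~T. Whyburn.
\newblock {\em Analytic topology}.
\newblock American Mathematical Society, 1942.

\end{thebibliography}

\end{document}
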